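\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\by}[1]{\stackrel{\text{\eqref{#1}}}{=}}

\title[Decomposition of commutative RIF loops]{A short proof of the decomposition theorem for commutative RIF loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{RIF loop, commutative Moufang loop, commutative C loop,
primary component, Moufang element, C element}

\subjclass{Primary: 20N05}

\begin{document}

\begin{abstract}
Kinyon and Vojt\v{e}chovsk\'y proved that a torsion commutative RIF loop splits
into three direct factors: a C $2$-loop, a Moufang $3$-loop, and an abelian
group without elements of order $2$ or $3$. We derive this directly from the
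defining identity, using neither diassociativity nor the theory of Moufang
elements. One short calculation shows that the Moufang law
$xz\cdot xs=x^2\cdot zs$ holds whenever $s$ is a square. Taking inverses then
shows that translations by cubes commute with translations by squares. These
two facts identify the three factors.

They also yield the structure theorems which do not assume torsion. In
particular, the Moufang elements and the C elements form normal subloops because
they are the kernels of cubing and of squaring modulo the center.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{loop} is a set $Q$ with a multiplication and a neutral element $1$, in
which all maps $y\mapsto xy$ and $y\mapsto yx$ are bijective; see \cite{Bruck}
for background. The loops in this note are commutative, so each element $x$ has
a single \emph{translation} $L_x\colon y\mapsto xy$. Maps act on the left, and
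$x\cdot yz$ means $x(yz)$. If each element of $Q$ generates a group, then $Q$ is
\emph{power-associative}. Such a loop is \emph{torsion} if these groups are
finite, and a \emph{$p$-loop} if they are finite $p$-groups.

A commutative loop has the \emph{inverse property} (IP) if for each $x$ there is
an element $x\inv$ with $L_{x\inv}=L_x\inv$. In that case
$(xy)\inv x=(xy)\inv(xy\cdot y\inv)=y\inv$, so that $(xy)\inv=x\inv y\inv$, and
inversion is an automorphism. \emph{Moufang loops} and \emph{C loops} are
defined, respectively, by
\[
x(yz\cdot x)=xy\cdot zx
\qquad\text{and}\qquad
x(y\cdot yz)=(xy\cdot y)z\,.
\]
A \emph{RIF loop} \cite{KKP} is an IP loop in which
$(xy\cdot z)\cdot xy=x\cdot y(zx\cdot y)$. Under commutativity, this identity
says exactly that
\begin{equation}
L_{xy}^2=L_xL_y^2L_x\,. \tag{RIF}\label{rif}
\end{equation}

Kinyon and Vojt\v{e}chovsk\'y \cite{KV} showed that commutative RIF loops
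account for the parallel between the prime $2$ in commutative C loops and the
prime $3$ in commutative Moufang loops. Their main theorem
\cite[Thm.~4.8]{KV} decomposes a torsion commutative RIF loop into a C $2$-loop,
a Moufang $3$-loop and an abelian group. Its proof starts from the theorem of
Kinyon, Kunen and Phillips \cite{KKP} that the loops in a larger variety, called
ARIF, are \emph{diassociative}, meaning that any two elements generate a group.
It goes on to compare several definitions of a Moufang element, invokes a lemma
of Bruck on pseudoautomorphisms to place sixth powers in the center, and uses a
result of Chein \cite{Chein} to recognize the C factor. The closest later work
known to us is that of Greer \cite{Greer}, who extended the results on squares,
cubes and sixth powers to the commutant of an arbitrary RIF loop. His argument
also rests on diassociativity, on the comparison of Moufang elements from
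\cite{KV}, and on the results of Bruck and Chein.

The proof below needs none of these tools. Its main point is the relation
\[
L_x^3L_y^2=L_y^2L_x^3\,,
\]
which can be obtained from \eqref{rif} in a few lines, even before powers of
elements are known to be well defined. In a $2$-loop every element is a cube,
and the relation gives the C law. When all orders are prime to $6$, every
element is both a square and a cube, and it gives the associative law. The
Moufang law for the $3$-loop is obtained on the way.

In \S\ref{sec:primary} we split a torsion loop whose power maps are
endomorphisms. The decomposition theorem is proved in \S\ref{sec:rif}. In
\S\ref{sec:elements}, which is not needed for that theorem, we recover the
accompanying results of \cite{KV} on Moufang elements, C elements and the
center, and we add a subdirect decomposition that holds without torsion. The
proofs assume only elementary facts about cyclic groups and, in
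\S\ref{sec:elements}, that the center of a loop is a normal subloop.

\section{The primary decomposition}
\label{sec:primary}

For a power-associative loop $Q$, let $Q_2$, $Q_3$ and $Q_0$ be the sets of
elements whose order is finite and is, respectively, a power of $2$, a power of
$3$, and prime to $6$. The next lemma is the familiar argument for abelian
groups. For commutative diassociative loops the conclusion was observed by Bruck
and Paige \cite{BruckPaige}; see \cite[Thm.~2.5]{KV}.

\begin{lemma}
\label{lem:split}
Let $Q$ be a torsion, commutative, power-associative loop in which
$(xy)^n=x^ny^n$ for all $x,y\in Q$ and $n\geq 0$. Then $Q_2$, $Q_3$, $Q_0$ are
subloops, and $Q$ is their direct product.
\end{lemma}

\begin{proof}
In the cyclic group $\langle x\rangle$ we can write $x=x_2x_3x_0$ with unique
$x_i\in\langle x\rangle\cap Q_i$. Fix $i$ and $x,y\in Q$, and take $N>0$ with
$x^N=y^N=(xy)^N=1$. Write $N=N_2N_3N_0$ as the product of a power of $2$, a power
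of $3$ and a number prime to $6$, and choose $e\geq 0$ with
$e\equiv 1\pmod{N_i}$ and $e\equiv 0\pmod{N/N_i}$. Then $u_i=u^e$ whenever
$u^N=1$, and hence $(xy)_i=x_iy_i$.

Thus $x\mapsto x_i$ is an endomorphism. It is the identity on $Q_i$ and trivial
on the other two sets, and its image $Q_i$ is a subloop. The homomorphism
\[
Q\to Q_2\times Q_3\times Q_0\,;\qquad x\mapsto(x_2,x_3,x_0)
\]
is injective because $x=x_2x_3x_0$. It sends $a\cdot bc$ to $(a,b,c)$ for
$a\in Q_2$, $b\in Q_3$, $c\in Q_0$. It is therefore an isomorphism carrying each
$Q_i$ onto the corresponding factor.
\end{proof}

\section{Commutative RIF loops}
\label{sec:rif}

From now on, $Q$ is a commutative RIF loop. We use commutativity and the IP
without comment. A \emph{square} is an element of the form $y^2=yy$. We first
rewrite \eqref{rif} in terms of squares; compare \cite[Lemma~4.1]{KV}.

\begin{lemma}
\label{lem:basic}
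For all $x,y\in Q$ and every square $s$,
\begin{align}
L_y^2&=L_{y^2}\,, \label{alt}\\
L_xL_sL_x&=L_{x^2s}\,. \label{bol}
\end{align}
\end{lemma}

\begin{proof}
Evaluating \eqref{rif} at $x\inv$ gives $xy\cdot y=xy^2$, which is \eqref{alt}.
If $s=y^2$, it follows that $L_xL_sL_x=L_{xy}^2$ is a translation. It sends $1$
to $x\cdot xs=x^2s$, so it is $L_{x^2s}$.
\end{proof}

The next identity is reached in \cite{KV} through diassociativity and the ARIF
laws. Here it comes from one more evaluation at an inverse, a device also used
in \cite[Lemma~2.4]{KKP}.

\begin{lemma}
\label{lem:moufang}
For all $x,z\in Q$ and every square $s$, we have $xz\cdot xs=x^2\cdot zs$.
Equivalently,
\begin{equation}
L_{xs}L_x=L_x^2L_s\,. \label{mfg}
\end{equation}
\end{lemma}

\begin{proof}
Since $x=L_{xz}z\inv$,
\[
xz\cdot xs=L_{xz}L_sL_{xz}z\inv
\by{bol}(xz)^2s\cdot z\inv
\by{alt}L_z\inv L_{zx}^2s
\by{rif}L_x^2L_zs
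\by{alt}x^2\cdot zs\,.\qedhere
\]
\end{proof}

It is classical that cubes are central in a commutative Moufang loop
\cite[Chap.~VII]{Bruck}. We need a version of this fact for a single pair of
elements.

\begin{lemma}
\label{lem:cube}
If $a,b\in Q$ satisfy $L_{ab}L_a=L_a^2L_b$, then $L_a^3$ commutes with $L_b$.
In particular, for all $x,y\in Q$,
\begin{equation}
L_x^3L_y^2=L_y^2L_x^3\,. \label{comm}
\end{equation}
\end{lemma}

\begin{proof}
As inversion is an automorphism, the hypothesis also holds for $a\inv,b\inv$,
that is, $L_{ab}\inv L_a\inv=L_a^{-2}L_b\inv$. Inverting both permutations gives
$L_aL_{ab}=L_bL_a^2$. Hence
\[
L_a^3L_b=L_aL_{ab}L_a=L_bL_a^3\,.
\]
By \eqref{mfg} we may take $a=x$ and $b=y^2$, and then \eqref{alt} gives
\eqref{comm}.
\end{proof}

It remains to check the hypotheses of Lemma \ref{lem:split}. These are
instances of the diassociativity proved in \cite{KKP}, but they are easily
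verified directly.

\begin{lemma}
\label{lem:powers}
The loop $Q$ is power-associative, and $L_{x^n}=L_x^n$ and $(xy)^n=x^ny^n$ for
all $x,y\in Q$ and all integers $n$.
\end{lemma}

\begin{proof}
If $L_x^k$ is a translation, say $L_u$, then so are
\[
L_x^{2k}\by{alt}L_{u^2}\,,\qquad
L_x^{2k+1}=L_x^2L_{u^2}L_x\inv\by{mfg}L_{xu^2}\,,\qquad
L_x^{-k}=L_{u\inv}\,.
\]
Starting from $k=0$, we see that every $L_x^n$ is a translation, necessarily by
the element $x^n:=L_x^n1$. Then $x^mx^n=L_x^mL_x^n1=x^{m+n}$, so $x$ generates a
group.

Consequently $L_x(x^iy^j)=L_x^{i+1}y^j=x^{i+1}y^j$, and by symmetry
$L_y(x^iy^j)=x^iy^{j+1}$. The equation $(xy)^n=x^ny^n$ is clear for $n=0,1$, and
if it holds for $n$, then
\[
(xy)^{n+2}=L_{xy}^2(x^ny^n)\by{rif}L_xL_y^2L_x(x^ny^n)=x^{n+2}y^{n+2}\,.
\]
Inversion takes care of negative $n$.
\end{proof}

\begin{theorem}[Kinyon and Vojt\v{e}chovsk\'y \cite{KV}]
\label{thm:main}
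If the commutative RIF loop $Q$ is torsion, then $Q=Q_2\times Q_3\times Q_0$,
where $Q_2$ is a C $2$-loop, $Q_3$ is a Moufang $3$-loop, and $Q_0$ is an
abelian group all of whose elements have order prime to $6$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:split} and \ref{lem:powers} give the direct product. Every
element of $Q_3$ is a square, so $Q_3$ is Moufang by Lemma \ref{lem:moufang}
and \eqref{alt}.

By \eqref{comm} and Lemma \ref{lem:powers}, translations by cubes commute with
translations by squares. Every element of $Q_2$ is a cube, so for
$x,y,z\in Q_2$,
\[
x(y\cdot yz)=L_xL_y^2z=L_y^2(xz)=L_zL_y^2x=(xy\cdot y)z\,.
\]
Every element of $Q_0$ is both a square and a cube, so for $x,y,z\in Q_0$,
\[
x\cdot yz=L_xL_yz=L_y(xz)=L_zL_yx=xy\cdot z\,.\qedhere
\]
\end{proof}

\section{Moufang elements and C elements}
\label{sec:elements}

In this section the commutative RIF loop $Q$ need not be torsion. Its
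\emph{center} $Z(Q)$ consists of the elements which associate, in every
position, with all pairs of elements. As in \cite{KV}, let $M_0(Q)$ be the set
of \emph{Moufang elements}, those $c$ with $c(xy\cdot c)=cx\cdot yc$ for all
$x,y$, and let $C_0(Q)$ be the set of \emph{C elements}, those $c$ with
$x(c\cdot cy)=(xc\cdot c)y$ for all $x,y$. In terms of translations, using
\eqref{alt},
\begin{align}
c\in M_0(Q)&\iff L_{cx}L_c=L_c^2L_x\quad\text{for all }x\in Q, \label{m0}\\
c\in C_0(Q)&\iff L_xL_{c^2}=L_{xc^2}\quad\text{for all }x\in Q. \label{c0}
\end{align}
We start with a standard description of the center.

\begin{lemma}
\label{lem:center}
For $d\in Q$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $d\in Z(Q)$,
\item[(ii)] $L_xL_d=L_{xd}$ for all $x\in Q$,
\item[(iii)] $L_xL_d=L_dL_x$ for all $x\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Substituting $(xd)\inv$ for $x$ in (ii) gives
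$L_{xd}\inv L_d=L_x\inv$, so $L_dL_x=L_{xd}=L_xL_d$, which is (iii). If (iii)
holds, then $x\cdot dy=d\cdot xy=y\cdot dx$ for all $x,y$. By commutativity,
every product of $d,x,y$ is one of these three, so (i) holds.
\end{proof}

In the next lemma, part (ii) is a case of Chein's result \cite{Chein}, and the
forward implication in (iii) is a case of \cite[Chap.~VII, Lemma~2.2]{Bruck}.
For the converse we reverse the calculation in \cite[Thm.~3.13]{KV} and use the
factorization $c=c^3c^{-2}$, as in \cite[Thm.~4.5]{KV}.

\begin{lemma}
\label{lem:kernels}
For every $c\in Q$,
\begin{enumerate}
\item[(i)] $c^6\in Z(Q)$,
\item[(ii)] $c\in C_0(Q)$ if and only if $c^2\in Z(Q)$,
\item[(iii)] $c\in M_0(Q)$ if and only if $c^3\in Z(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemmas \ref{lem:powers} and \ref{lem:center} throughout. Since $c^6$ is
both a cube and a square, \eqref{comm} shows that $L_{c^6}$ commutes with
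$L_x^2$ and with $L_x^3$, hence with $L_x$, for every $x$. This proves (i), and
(ii) is immediate from \eqref{c0}.

For (iii): if $c\in M_0(Q)$, then $L_c^3$ commutes with every $L_x$ by
\eqref{m0} and Lemma \ref{lem:cube}, so $c^3\in Z(Q)$. Conversely, suppose that
$d=c^3$ is central, and let $s$ be the square $c^{-2}$. As $x=sx\cdot s\inv$,
\[
L_{sx}L_x\by{mfg}L_x^2L_s\by{rif}L_{sx}L_s^{-2}L_{sx}L_s\,,
\]
and so $L_{sx}L_s=L_s^2L_x$. Now $L_c=L_dL_s$ and $L_{cx}=L_dL_{sx}$, and $L_d$
commutes with all translations. Multiplying by $L_d^2$ therefore gives
$L_{cx}L_c=L_c^2L_x$.
\end{proof}

We now obtain Corollary 4.4 and Theorems 4.5 and 4.7 of \cite{KV} together,
with no computation of inner mappings.

\begin{theorem}[Kinyon and Vojt\v{e}chovsk\'y \cite{KV}]
\label{thm:structure}
The following hold in every commutative RIF loop $Q$.
\begin{enumerate}
\item[(i)] $Q/Z(Q)$ satisfies $x^6=1$.
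\item[(ii)] $M_0(Q)$ is a normal subloop containing all squares, and $Q/M_0(Q)$
is a C loop satisfying $x^2=1$, that is, a Steiner loop.
\item[(iii)] $C_0(Q)$ is a normal subloop containing all cubes, and $Q/C_0(Q)$
is a Moufang loop satisfying $x^3=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{lem:kernels}(i). By Lemma \ref{lem:powers}, the maps
$x\mapsto x^3Z(Q)$ and $x\mapsto x^2Z(Q)$ are homomorphisms $Q\to Q/Z(Q)$. By
Lemma \ref{lem:kernels}, their kernels are $M_0(Q)$ and $C_0(Q)$. These sets are
thus normal subloops, and by (i) they contain all squares and all cubes,
respectively.

Both quotients are again commutative RIF loops. In $Q/M_0(Q)$ each
$L_y^2=L_{y^2}$ is the identity map, so both sides of the C law equal $xz$. In
$Q/C_0(Q)$ each element $x=(x\inv)^2$ is a square, so the Moufang law holds by
Lemma \ref{lem:moufang}.
\end{proof}

Finally, the same two power maps give a substitute for Theorem \ref{thm:main}
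when $Q$ is not torsion.

\begin{corollary}
\label{cor:subdirect}
Every commutative RIF loop is a subdirect product of a commutative C loop and a
commutative Moufang loop.
\end{corollary}

\begin{proof}
The images of the endomorphisms $x\mapsto x^3$ and $x\mapsto x^2$ are subloops.
By Theorem \ref{thm:structure}, the first consists of C elements and the second
of Moufang elements, so they are a C loop and a Moufang loop. The homomorphism
$x\mapsto(x^3,x^2)$ is injective, since $x=x^3(x^2)\inv$.
\end{proof}

\begin{remark}
Commutative C loops and commutative Moufang loops are themselves RIF loops, by
\cite{KKP} and \cite[Thm.~4.2]{KV}. Corollary \ref{cor:subdirect} therefore shows
that the commutative RIF loops form the smallest variety containing both classes.
\end{remark}

\end{document}
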